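\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ida}{{\mathfrak a}}
\newcommand{\Wfd}{W_{F,d}}
\newcommand{\up}[1]{\langle{#1}\rangle}
\newcommand{\saw}[1]{(\!({#1})\!)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\title{Symmetry of Three-Valued Weil Sums of Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F$ be a finite field of characteristic $p$ with canonical additive character $\psi$, and let $d$ be coprime to $|F^*|$.
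It has been conjectured that if $W_{F,d}(u)=\sum_{x\in F}\psi(x^d+ux)$ takes exactly three values on $F^*$, then these are $0$ and $\pm p^k$ for some $k$.
We prove this in all but finitely many characteristics: it holds whenever $p$ exceeds an absolute constant, with no condition on $d$ or on the degree of $F$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a finite field of order $q=p^n$ with canonical additive character $\psi$, and let $d$ be a positive integer coprime to $q-1$.
We study the Weil sum
\[
\Wfd(u)=\sum_{x\in F}\psi(x^d+ux),\qquad u\in F^*.
\]
Its values give the cross-correlation of two maximal linear sequences and the Walsh spectrum of the permutation $x^d$; see the survey \cite{Survey}.
The exponent $d$ is {\it degenerate over $F$} if it is a power of $p$ modulo $q-1$.
Every other exponent produces at least three values \cite[Theorem 4.1]{Helleseth}, and $\Wfd$ is {\it three-valued} if it takes exactly three.
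The basic restriction on this extremal case is \cite[Theorems 1.7, 1.9]{Katz12}.

\begin{theorem}[Katz, 2012]\label{rational}
A three-valued $\Wfd$ has $d\equiv1\pmod{p-1}$, and its values are rational integers that include $0$.
\end{theorem}

The other two values $a,b$ have opposite signs, and $\Wfd$ is {\it symmetric} if $a=-b$.
Aubry, Katz, and Langevin \cite{AKL} point out that all known examples are symmetric, and they derive several restrictions on $F$ and $d$ from symmetry.
The expectation that there are no others appears as \cite[Conjecture 10.5]{Survey}.

\begin{conjecture}\label{symmetry}
Every three-valued $\Wfd$ is symmetric.
\end{conjecture}

By \cite[Corollary 1.5]{AKL}, this implies Helleseth's 1976 conjecture that $\Wfd$ is never three-valued when $n$ is a power of $2$.
The closest earlier result is the following, in which $v_p$ is the $p$-adic valuation \cite[Theorem 1.5]{Katz15}.

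\begin{theorem}[Katz, 2015]\label{katz}
If $\Wfd$ is three-valued with values $0,a,b$, then either $v_p(a),v_p(b)>n/2$, or else $p\ge5$, $v_p(a)=v_p(b)=n/2$, and $|a-b|$ is a power of $p$.
\end{theorem}

This settled Helleseth's conjecture in characteristic $3$.
We know of no published proof of Conjecture \ref{symmetry} in any characteristic.
Our main result proves it in all but finitely many.

\begin{theorem}\label{main}
There is an absolute constant $p_0$ with the following property.
If $F$ is any finite field of characteristic $p\ge p_0$ and $\Wfd$ is three-valued, then its values are $0$ and $\pm p^k$ for some integer $k$.
\end{theorem}

The point is that $p_0$ does not depend on $n$ or on its factorization.
The proof uses compactness and gives no value for $p_0$, so the conjecture remains open for the finitely many smaller primes.

In Section \ref{moments} we show that an asymmetric sum has valuation above $n/2$ and forces $x^d+(1-x)^d=1$ to have many solutions.
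Section \ref{digits} turns the divisibility into a local inequality.
In Section \ref{existence} we deduce that $d$ is a quotient of two short polynomials in the Frobenius, and in Section \ref{shape} we restrict the possible quotients.
Section \ref{final} proves Theorem \ref{main}.

\section{Power Moments and Divisibility}\label{moments}

Call $d$ {\it highly divisible over $F$} if $d\equiv1\pmod{p-1}$ and $v_p(\Wfd(u))>n/2$ for all $u$.
The values are then integers \cite[Theorem 4.2]{Helleseth}, so the nonzero ones have magnitude at least $\sqrt{pq}$.
The property is unchanged if $d$ is replaced by $pd$ or $1/d$.
As in \cite{Katz15}, let $V_u$ count the $x\in F$ with $x^d+(1-x)^d=u^d$.

We first remove the second case of Theorem \ref{katz}.

\begin{lemma}\label{strict}
If $\Wfd$ is three-valued, then $d$ is highly divisible.
\end{lemma}
\begin{proof}
Otherwise $p\ge5$, and by \cite[Remark 4.6]{Katz15} every nonzero $V_u$ is congruent modulo $p$ to the unit $\mu=-ab/q$.
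Consider the solutions of $x+y+z=x^d+y^d+z^d=1$.
There are $q$ with $x=1$.
For any other $x$, their number is some $V_u$, and it is nonzero since $(y,z)=(-x,1)$ is a solution.
So the total is $-\mu$ modulo $p$, and the sum of $x$ over all solutions is $\mu\sum_{x\ne1}x=-\mu$.
Summing $x+y+z=1$ over all solutions gives $-3\mu=-\mu$ in $F$, which is false.
\end{proof}

Let $a>0>b$.
The first three power moments \cite[Corollary 2.6, Lemma 4.2]{Katz15} give the frequencies of these values and $V_1$:
\begin{equation}\label{freq}
N_a=\frac{q(q-b)}{a(a-b)},\qquad N_b=\frac{q(q-a)}{b(b-a)},\qquad V_1=a+b-\frac{ab}q.
\end{equation}
Also $a,|b|<q$, and $\gcd(a,b)$ divides the first moment $q$.
In particular, a symmetric sum has values $0,\pm p^k$.

\begin{lemma}\label{large}
If $p>5$ and $\Wfd$ is three-valued but not symmetric, then $a>|b|$ and $V_1>\sqrt{pq}$.
\end{lemma}
\begin{proof}
Write $a=\alpha p^k$, $b=-\beta p^k$, and $q=Rp^k$ with $\gcd(\alpha,\beta)=1$.
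Suppose $\beta>\alpha$.
Then $V_1>0$ gives $\alpha\beta>(\beta-\alpha)R$.

If $p\nmid\beta(\alpha+\beta)$, integrality of $N_b$ gives $\beta(\alpha+\beta)\le R-\alpha$, which is impossible.
If $p\mid\beta$, integrality of $N_a$ gives $\alpha(\alpha+\beta)\le R+\beta<2R$.
Hence $\beta=\alpha+1$, and $R<\alpha\beta$ then forces $\alpha=1$ and $R<2$, again impossible.
If $p\mid\alpha+\beta$, integrality of $N_a+N_b$ gives $\alpha\beta\le R+\beta-\alpha$.
Hence $\beta=\alpha+1$ and $\alpha\beta=R+1$, so $(\alpha+\beta)^2=4R+5$ and $p=5$.

Thus $\alpha>\beta$, and $V_1>a+b\ge\sqrt{pq}$ by Lemma \ref{strict}.
\end{proof}

The next result follows at once from \cite[Corollaries 4.2, 4.4]{AKL}.

\begin{proposition}[Aubry-Katz-Langevin]\label{akl}
If $d$ is highly divisible over $F$, it is so over every subfield.
If it is also degenerate over a subfield of index $2$, it is degenerate over $F$.
\end{proposition}

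\begin{lemma}\label{near}
Let $p$ be sufficiently large and $d$ highly divisible.
If $d-p^i$ has additive order $k\le q^{1/10}$ modulo $q-1$, then $k=1$.
\end{lemma}
\begin{proof}
We may take $i=0$.
Split $F^*$ according to the $k$th root of unity $\zeta=x^{d-1}$ and expand in Gauss sums.
For $(-u)^k\ne1$ this gives
\[
\Wfd(u)=\frac1k\sum_{\zeta^k=1}\ \sum_{\chi^k=1,\ \chi\ne1}c_{\zeta,\chi}\,\chi(u+\zeta),\qquad |c_{\zeta,\chi}|=\sqrt q.
\]
By Weil's bound for multiplicative characters, the mean of $\Wfd(u)^2$ over these $u$ is $(1-1/k)q+O(k^2q^{1/2})$.
In the fourth power at most $4k^4$ terms are constant in $u$, so its mean is at most $4q^2+O(k^4q^{3/2})$.
But $\Wfd(u)^4\ge pq\,\Wfd(u)^2$ for every $u$, so $k=1$.
\end{proof}

\section{Relations and the Digit Inequality}\label{digits}

From now on we consider a sequence of pairs $(F,d)$ with $p\to\infty$ and $d$ highly divisible.
Limits are taken along a fixed nonprincipal ultrafilter, and assertions about $(F,d)$ refer to almost all terms.
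Let $G=\Gal(F/\F_p)$, and let $\Gamma$ be the ultraproduct of these cyclic groups, written multiplicatively.
Its finite subgroups are cyclic, and there is at most one of each order.
If $C\times\Z^r$ is a subgroup of $\Gamma$ with $C$ finite, Rokhlin's lemma \cite{OW} lets us cover all but an arbitrarily small proportion of $G$ by disjoint translates of large boxes $C\times[1,L]^r$.

An element of $\Z[G]$ acts on $F^*$ as an exponent, and so has a residue modulo $q-1$.
A {\it relation} is a pair $(A,B)\in\Z[\Gamma]^2$ with
\[
Ad\equiv B\pmod{q-1}.
\]
Thus $A$ and $B$ have boundedly many terms and bounded coefficients, while $p\to\infty$.
It follows that $B\equiv0$ only if $B=0$, so $A$ determines $B$.
It also follows that $A$ is {\it regular} (not a zero divisor) if and only if $B$ is.
Reduction modulo $p-1$ shows that $A$ and $B$ have the same sum of coefficients.
Let $\ida$ be the ideal of all $A$ that occur in relations.

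For a finite subgroup $C$, let $N_C$ be the sum of its elements.
By Proposition \ref{akl} we may pass to the fixed field of $C$, which replaces $\Gamma$ by $\Gamma/C$.
The image of $(A,B)$ is a relation there if and only if $(N_CA,N_CB)$ is a relation over $F$.

\begin{lemma}\label{order}
A residue annihilated by an ideal of $\Z[G]$ of rank $n-r$ and lattice determinant $\delta$ has order at most $\delta(p+1)^r$.
A residue annihilated by a regular $A\in\Z[\Gamma]$ has order $q^{o(1)}$.
In particular, if such an $A$ annihilates $d-\gamma$ with $\gamma\in\Gamma$, then $d\equiv\gamma$.
\end{lemma}
\begin{proof}
The ideal has index at most $\delta$ in its saturation, which contains a product of cyclotomic polynomials of degree $r$ in the Frobenius.
This gives the first claim.
The zero set of a regular $A$ in the dual group has measure zero, so $A$ vanishes at $o(n)$ characters of $G$.
The ideal it generates has determinant at most $\|A\|_2^n$.
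The last claim now follows from Lemma \ref{near}.
\end{proof}

Let $\T=\R/\Z$.
For $t\in\T$, let $\{t\}\in[0,1)$ and $\up t\in(0,1]$ be its representatives, and put $\saw t=\{t\}-\frac12$ and $e(t)=e^{2\pi it}$.
Group algebras act on functions by convolution.
For $j$ modulo $q-1$, put $x(j)=(g^{-1}j/(q-1))_{g\in G}\in\T^G$, so that $x(Aj)=Ax(j)$.
Let $H$ be the group of pairs $(x(j),-x(dj))$.
By Stickelberger's theorem, $\min_uv_p(\Wfd(u))$ is the least sum of the fractional parts of the $2n$ coordinates of a nonzero element of $H$; see \cite[Section 2]{KLLS}.

A sequence of random pairs $(x,y)\in\T^G\times\T^G$ is {\it attainable} if its expected distance from $H$, measured as a mean over the coordinates, tends to $0$.
Sums of attainable pairs are attainable.
We write $\E$ for expectation under the limiting law at a uniformly random coordinate.
Since $\up\cdot$ is upper semicontinuous, every attainable pair satisfies
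\begin{equation}\label{digit}
\E\up x+\E\up y\ge\tfrac12.
\end{equation}
Constant pairs $(t,-t)$ are attainable because $d\equiv1\pmod{p-1}$.
Call $(\xi,w)\in\R[\Gamma]^2$ a {\it move} if $(\xi z,-wz)$ is attainable for all random $z\in\R^G$.
Every point of $\T^G$ is within $O(1/p)$ of some $x(j)$, so real linear combinations of relations are moves.

Let $Y$ be the compact group of $y\in\T^\Gamma$ with $\ida y=0$, and let $Y^0$ be its identity component.

\begin{lemma}\label{local}
Suppose $\ida\cap\Z=0$.
If $(\xi,w)$ is a move, $y\in Y$, and neither $y$ nor $y-w$ vanishes anywhere on $\supp w$, then
\begin{equation}\label{gain}
\sum_i\{\xi_i\}+\sum_i\bigl(\{y_i-w_i\}-\{y_i\}\bigr)\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Let $j=\sum_gk_gg$, where the $k_g$ are independent and each is a difference of two independent Poisson variables of mean $(\theta p)^2$.
Then $x(j)$ is within $O(\theta)$ of $0$ on average.
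The expectation of $e(x(Adj)_1)$ is $\exp(-2\theta^2S)$, where
\[
S=p^2\sum_g\bigl(1-\cos2\pi x(Ad)_g\bigr).
\]
If $A\in\ida$, then $S$ is bounded.
Conversely, let $t_i\in[-\frac12,\frac12]$ represent $p^iAd/(q-1)$.
The integers $pt_i-t_{i+1}$ are signed base $p$ digits of $Ad$ modulo $q-1$, so a bound on $S$ gives $A\in\ida$.
Letting $\theta\to0$ slowly, we obtain an attainable $(0,y)$ whose limiting law, on any prescribed countable set of relative positions, is Haar measure on $Y$.
Its coordinates are uniform, so equality holds in \eqref{digit}.

If \eqref{gain} fails, it fails by a fixed margin on a nonempty open subset of $Y$.
That event occurs at a positive proportion of positions.
Add $(\xi,-w)$ at a positive proportion of these, chosen with disjoint supports, and then add a small constant $(t,-t)$ with $t>0$.
The result violates \eqref{digit}.
\end{proof}

\section{Existence of a Regular Relation}\label{existence}

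\begin{proposition}\label{regular}
The ideal $\ida$ contains a regular element.
\end{proposition}

Throughout this section we assume that it does not.
The same is then true for $1/d$.
Let $\Gamma_0$ be the group of $\gamma$ whose image in $\Q[\Gamma]/\Q\ida$ is a sign $\nu(\gamma)=\pm1$, and call its cosets {\it classes}.
An element $l+l'\gamma$ is regular unless $|l|=|l'|$ and $\gamma$ has finite order.
Hence $\Gamma_0$ is a torsion group.
On $Y^0$, coordinates in one class agree up to the sign $\nu$, while two coordinates in different classes are independent and uniform.

Add to $y$ a random element of $Y^0$ that vanishes on a given class, and average \eqref{gain}.
The other classes contribute zero.
Therefore {\it the second sum in \eqref{gain} may be restricted to any one class.}

Passing to the fixed field of a finite subgroup of $\ker\nu$ does not change $\Q[\Gamma]/\Q\ida$, and it preserves our assumption.

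\begin{lemma}\label{sign}
The character $\nu$ is trivial.
\end{lemma}
\begin{proof}
Suppose $\nu(\tau)=-1$, so that some $(1+\tau,w)$ is a rational multiple of a relation.
After passing to a fixed field as above, we may assume that $\tau^2=1$ and that each class meets $\supp w$ in at most one pair $\{i,\tau i\}$.
Then $w_i=w_{\tau i}$.
Apply \eqref{gain} to a small multiple of this move, with $y_i=-y_{\tau i}$ much smaller still.
If $w_i<0$, the left side is close to $-1$.
So $w\ge0$.

If $1+\tau\in\ida$, then $w$ is integral.
Otherwise $y_i+y_{\tau i}$ takes a value $\rho\ne0$ on $Y$, and \eqref{gain} gives
\[
\{s-w_i\}+\{\rho-s-w_i\}\ge\{s\}+\{\rho-s\}
\]
for almost all $s$.
Both sides have mean $1$, so they are equal, and comparing jumps gives $w_i\in\Z$ again.
As $w$ has sum $2$, we get $w=\gamma(1+\tau)$ for some $\gamma$.
By Lemma \ref{order}, $d$ is degenerate over the fixed field of $\tau$.
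By Proposition \ref{akl} it is degenerate, so $1\in\ida$, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
The group $\Gamma_0$ is finite.
\end{lemma}
\begin{proof}
For $\gamma\in\Gamma_0$, let $(1-\gamma,w_\gamma)$ be a rational multiple of a relation.
Apply \eqref{gain} to small multiples of it of either sign, with $y$ just below $0$ on a class.
The first sum is $1$, so $w_\gamma$ has at most one negative and one positive coefficient on that class.
These are opposite and lie in one coset of $\langle\gamma\rangle$, because $N_{\langle\gamma\rangle}w_\gamma=0$.

Suppose $\Gamma_0$ is infinite, and fix $\gamma_0\in\Gamma_0$ of order greater than $2$.
For $\gamma\notin\langle\gamma_0\rangle$, compare the sides of $(1-\gamma_0)w_\gamma=(1-\gamma)w_{\gamma_0}$ on a class.
If $w_{\gamma_0}$ vanishes there, so does $w_\gamma$.
Otherwise $w_{\gamma_0}=c(1-\gamma_0)i$ there, for unique $c\in\Q$ and $i\in\Gamma$, and $w_\gamma=c(1-\gamma)i$.
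Hence $w_\gamma=(1-\gamma)D_0$, where $D_0\in\Q[\Gamma]$ is nonzero, is independent of $\gamma$, and has at most one term in each class.

For a coefficient $c$ of $D_0$, \eqref{gain} gives $\{s-c\}+\{s+c\}\ge2\{s\}$ for almost all $s$, so $c\in\Z$.
Now let $\gamma$ have large order $L$, and use the move $(\xi,\xi D_0)$ with $\xi=N_{\langle\gamma\rangle}/L-1$.
Its first sum is $1$.
If $c<0$ and $y$ is just below $0$ on its class, that class contributes $|c|-L$.
So $D_0\ge0$.
For fixed generic $y\in Y^0$ and large $L$, the whole second sum is minus the sum of the coefficients of $D_0$.
So $D_0$ is a group element.
Then $d-D_0$ has order $O_L(q^{1/L})$, and $d$ is degenerate by Lemma \ref{near}, a contradiction.
\end{proof}

When $\Gamma_0$ is finite, relations no longer supply enough moves, and we turn to the geometry of numbers.
Identify real convolution kernels on $G$ with their Fourier transforms.
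A sequence $D$ of kernels is {\it tight} if the limiting proportion $\eta_M$ of characters with $|D(\chi)|>M$ tends to $0$ as $M\to\infty$.
We allow $D$ to be undefined at $o(n)$ characters.
Let $P_M$ project onto the characters with $|D(\chi)|\le M$, and put $D_M=DP_M$.
A {\it slope} is a tight $D$ such that $(P_Mx,-D_Mx)$ is attainable for all $M$ and all random real $x$.

\begin{lemma}\label{slope}
There is a slope $D$ for $d$ such that $1/D$ is a slope for $1/d$, with the following property.
For each $\varepsilon>0$ there is a $G$-invariant lattice $R_\varepsilon$ of pairs $(A,B)\in\Z[G]^2$ with $Ad\equiv B$, of determinant at most $\varepsilon^{-2n}$, on which $B(\chi)=D(\chi)A(\chi)$ for all but $o(n)$ characters $\chi$.
The proportion of $\chi$ at which $R_\varepsilon$ vanishes and $D(\chi)\ne2$ tends to $0$ with $\varepsilon$.
\end{lemma}
\begin{proof}
A lattice is {\it stable} if it has determinant $1$ and no sublattice has smaller determinant.
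A stable lattice of rank $r$ has covering radius $O(\sqrt r)$.
This follows from Regev and Stephens-Davidowitz \cite[Section 6]{RS} and the solution of the slicing problem \cite{KL}; see also \cite[Theorem 1.2]{LRR}.

Let $\Lambda\subset\R^{2n}$ be the preimage of $H$.
Its canonical filtration \cite{RS} is $G$-invariant, and the successive quotients are stable lattices scaled by increasing factors.
Let $E_\varepsilon$ be the span of the steps with factor at most $\varepsilon<1$.
Every point of $E_\varepsilon$ is within $O(\varepsilon\sqrt n)$ of $\Lambda$.
The vectors of the dual lattice orthogonal to $E_\varepsilon$ form a lattice $R_\varepsilon$ of determinant at most $\varepsilon^{-2n}$.
They correspond to pairs with $Ad\equiv B$, and $E_\varepsilon$ is cut out by the equations $Bx+Ay=0$.

Let $r_0$ be the rank of the sublattice where $A=0$.
Its saturation contains a product of cyclotomic polynomials of degree $n-r_0$, whose residue has order at least $(p-1)^{r_0}$.
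So this sublattice has determinant at least $(p-1)^{r_0}$.
At the other characters where $R_\varepsilon$ is nonzero, it spans a line $B=D(\chi)A$.
The projection of $R_\varepsilon$ to $A$ is an integer lattice, so
\[
(p-1)^{r_0}\prod_\chi(1+|D(\chi)|^2)^{1/2}\le\varepsilon^{-2n}.
\]
Thus $r_0=o(n)$, and $D$ is tight on these lines.
The same holds with $A$ and $B$ exchanged.

The lattices $R_\varepsilon$ grow as $\varepsilon$ decreases.
Let $\varepsilon_*\to0$ so slowly that there are still only $o(n)$ exceptional characters, and that the limit of $(\operatorname{rank}R_{\varepsilon_*})/n$ is the supremum of the limits for fixed $\varepsilon$.
Define $D$ by $R_{\varepsilon_*}$ where that lattice spans a line, and put $D=2$ where it vanishes.
Then $D$ and $1/D$ are tight, and the graph of $-D$ lies in $E_{\varepsilon_*}$.
\end{proof}

\begin{lemma}\label{positive}
If $\Gamma_0$ is trivial, every slope $D$ agrees in measure with the Fourier transform of a nonnegative function on $\Gamma$ of total mass at most $1$.
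\end{lemma}
\begin{proof}
{\it Short relations.}
No nonzero element of $\ida$ has fewer than three terms.
By Mann's theorem \cite{Mann}, if a rational combination of at most four roots of unity vanishes and no proper subsum does, then their ratios are sixth roots of unity.
Suppose $A=l+l'\gamma+l''\gamma'\in\ida$ has three terms.
Since $A$ is not regular, $\gamma$ and $\gamma'$ have finite order.
Then $1-\gamma^6$ vanishes wherever $A$ does, so it lies in $\Q\ida$, and $\gamma^6=1$.

Call $\ida$ {\it thin} if there is a $\mu>0$ such that each of its elements vanishes on a set of measure at least $\mu$ in the dual of $\Gamma$.
The set where $\chi(\gamma)^6=1$ has measure at most $6/\operatorname{ord}\gamma$.
So if $\ida$ is thin and $\sum_{j=1}^4l_ji_j\in\ida$ with all $l_j\ne0$, Mann's theorem splits the $i_j$ into two pairs whose quotients lie in a fixed finite subgroup.

{\it A pseudorandom point.}
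Let $(h,h')$ be uniform in $H$, fix $M'$, and put
\[
y=h'+D_{M'}\saw h+\tfrac12.
\]
Then $((1-P_{M'})\saw h,\,y)$ is attainable.
The vector $\saw h$ is within $O(1/p)$ of a vector of independent centered digits, so the first component has mean square at most $\eta_{M'}$.

There is no nonzero relation with $A=0$.
Hence trigonometric polynomials of bounded total degree in $h$ have the same expectations as for independent uniform coordinates.
Approximate $\saw\cdot$ by a trigonometric polynomial $f_0$ of mean zero.
Then $D_{M'}f_0(h)$ has subgaussian moments, so its exponential is approximated by Taylor polynomials.
Consequently $e(ly_i)$ is approximated in every fixed $L^k$, uniformly in $i$, by $e(lh'_i)$ times a trigonometric polynomial of bounded degree in $h$.
A product of such approximants, with frequencies $l_j$ at positions $i_j$, has expectation exactly zero unless $\sum l_ji_j^{-1}\in\ida$.
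In particular, the $y_i$ are uniform and pairwise independent in the limit.

Let $\varphi$ be the indicator of an interval of length $\delta$, and put $\Phi=\varphi(y)-\delta$.
For a kernel $K$ with bounded Fourier transform and an interval $J$, we have
\begin{align}
\E|K\Phi|^2&\le\delta\|K\|_2^2,\label{m2}\\
\E\bigl(|K\Phi|^21_J(y)\bigr)&\le\delta|J|\,\|K\|_2^2&&\text{if $K_\gamma=0$ whenever $\gamma^6=1$},\label{m3}\\
\E|K\Phi|^4&=O(\delta^2\|K\|_2^4+\delta\|K\|_4^4)&&\text{if $\ida$ is thin}.\label{m4}
\end{align}
To see this, replace $\Phi$ by a sum of approximants with nonzero frequencies, and replace $1_J(y)$ by the squared modulus of a sum of approximants.
Since $K$ is bounded on $L^2$, Fatou's lemma lets us pass to the limit afterwards.
In \eqref{m2} and \eqref{m3} only the diagonal terms survive.
In \eqref{m4} only the paired quadruples described above survive.
By Cauchy-Schwarz and pairwise independence, each has expectation $O(\delta^2)$ if its pairs are disjoint, and $O(\delta)$ otherwise.

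{\it A test.}
Suppose $\langle D_M,K\rangle=1$, and put $f=K^*\Phi$, where $K^*$ is the adjoint.
We claim that if $\Pr(P_Mf>\theta)\le\theta'\delta$ for all intervals of small length $\delta$, where $\theta>0$, then
\begin{equation}\label{test}
\theta+\theta'\ge1.
\end{equation}
Take $\theta_1>\theta$, and let $\varphi$ be the indicator of $(\theta_1\delta-\delta,\theta_1\delta)$.
The pair
\[
\bigl((1-P_{M'})\saw h+\theta_1\delta-\delta P_Mf,\ \ y-\theta_1\delta+\delta D_Mf\bigr)
\]
is attainable.
For $M'$ large in terms of $\delta$, its first component contributes at most $(\theta_1+\theta')\delta+o(\delta)$ to \eqref{digit}.

Write $D_Mf=\Phi+K'\Phi$, where $K'_1=0$.
The second component is $y'+\delta K'\Phi-\delta^2$ with $y'=y-\theta_1\delta+\delta\varphi(y)$, and $\E\up{y'}=\frac12-\delta+O(\delta^2)$.
The remaining terms have mean magnitude $o(\delta)$.
For any fixed $L$ and small $\delta$, they can carry $y'$ across $0$ only if one of the following occurs:
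\begin{itemize}
\item $y'$ is within $2\delta/L$ of $0$;
\item $|K'\Phi|>L$;
\item $y$ is within $O(L\delta)$ of $0$ and $|K'\Phi|>1/L$.
\end{itemize}
These events have probability $O(\delta/L)+O_L(\delta^2)$, by \eqref{m2}, \eqref{m3}, and pairwise independence for the finitely many $\gamma$ with $\gamma^6=1$.
So the second component contributes $\frac12-\delta+o(\delta)$, and \eqref{digit} gives \eqref{test}.

{\it Four choices of $K$.}
First take $K=D_M/\|D_M\|_2^2$ and $\theta=\frac12$.
Then \eqref{m2} and \eqref{test} give $\|D_M\|_2^2\le8$.
So the $D_M$ converge in mean square, and we write $D$ for their limit and $D_\gamma$ for its coefficient at $\gamma\in\Gamma$.
For fixed $K$, the mean square of $(1-P_M)f$ is $O(\eta_M\delta)$.
Hence the test remains valid with $D$ in place of $D_M$ and without $P_M$.

If $D_\gamma<0$, then $K=\gamma/D_\gamma$ gives $f\le O(\delta)$, contrary to \eqref{test}.
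If the coefficients on a finite set $S$ have sum $s>1$, take $K=1_S/s$ and $\theta=1/s$.
Then $f>\theta$ has probability $O(\delta^2)$, again contrary to \eqref{test}.

It remains to show that $\rho^2=\|D\|_2^2-\sum_\gamma D_\gamma^2$ is zero.
Every relation $(A,B)$ gives an equation $Bx+Ay=0$ on attainable pairs.
Taking $x$ Gaussian shows that $AD=B$ in measure.
If $\ida$ is not thin, $D$ is therefore a measurable function on the dual of $\Gamma$, and $\rho=0$.
If $\ida$ is thin and $\rho>0$, fix a large $M$, delete from $D_M$ the boundedly many coefficients of magnitude above $\kappa$, and rescale to obtain $K$ with $\langle D,K\rangle=1$.
Then $\|K\|_2=O(1)$ and $\|K\|_4^4=O(\kappa^2)$.
By \eqref{m4}, $\Pr(f>\frac12)=O(\delta^2+\kappa^2\delta)$, which contradicts \eqref{test} for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
By Lemmata \ref{sign} and \ref{finite}, we may pass to a subfield where $\Gamma_0$ is trivial.
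Take $D$ from Lemma \ref{slope}.
By Lemma \ref{positive}, $|D|\le1$ in measure, so $R_\varepsilon$ has rank at least $(1-\theta)n$, where $\theta\to0$ with $\varepsilon$.

Let $C$ be the group $\Gamma_0$ for $1/d$, which is also finite with trivial sign.
Multiplication by $N_C$ shows that $1/D$, restricted to the characters of $G/C$, is a slope for $1/d$ over the fixed field of $C$.
Lemma \ref{positive} applies there.
So modulo $C$, both $D$ and $1/D$ are nonnegative of mass at most $1$, and $D$ is a group element $\gamma$.

On $R_\varepsilon$, the map $(A,B)\mapsto N_C(B-\gamma A)$ thus has bounded singular values, and all but $o(n)$ of them tend to $0$.
Its kernel and image are integer lattices, so their determinants are at least $1$, while $\det R_\varepsilon=e^{O(n)}$.
Hence the map has rank $o(n)$ and its kernel has determinant $e^{O(n)}$.
The first components of the kernel form an ideal of rank at least $(1-\theta-o(1))n$ and determinant $e^{O(n)}$ that annihilates $N_C(d-\gamma)$.
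For small $\theta$, Lemmata \ref{order} and \ref{near} make $d$ degenerate over the fixed field of $C$.
But $1/d$ has no regular relation there.
\end{proof}

\section{The Shape of the Relation}\label{shape}

Let $(A,B)$ be a relation with $A$ regular.
From now on $D$ denotes the unit $B/A$ of the total ring of fractions of $\Q[\Gamma]$.

\begin{proposition}\label{types}
After possibly replacing $d$ by $1/d$, one of the following holds, where $\beta,\beta',\gamma,\tau\in\Gamma$, the order of $\gamma$ is infinite, and $\tau$ is an involution:
\begin{enumerate}[(i).]
\item $D\in\beta\,\Q[C]$ for a finite subgroup $C$;
\item $(1+\gamma)D=\beta+\beta'$;
\item $(1+\tau)(1+\gamma)D=2\beta(1+\tau)$ and $(1-\tau)D=l\beta'(1-\tau)$ for a nonzero integer $l$.
\end{enumerate}
In case \textup{(i)}, $\ida$ contains a nonzero integer.
\end{proposition}

In the proof we also allow a fourth alternative:
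\begin{enumerate}
\item[(iv).] modulo some finite subgroup, $D$ is not a group element, but it becomes one modulo a further involution.
\end{enumerate}
This cannot occur over $\Gamma$, by Lemma \ref{order} and Proposition \ref{akl}.

We first reduce to one variable.
The supports of $A$ and $B$ lie in some $C\times\Z^r$ with $C$ finite, and we may assume $r>0$.
Map this group onto $\Delta=C\times\langle\sigma\rangle$ by a homomorphism $\Z^r\to\langle\sigma\rangle\cong\Z$ that is injective on a very large box.
The identities in (i)--(iv) are identities among at most four translates of $A$ and $B$, with coefficients in $\Q[C]$.
Each cluster of overlapping translates has bounded size, so such identities lift from $\Delta$.
It is therefore enough to obtain one of (i)--(iv) over $\Delta$.

Over $\Delta$, $D$ consists of a nonzero rational function $D_\chi(\sigma)$ for each character $\chi$ of $C$.
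Write $\bar D$ for the one with $\chi$ trivial.
Zeros and poles are always taken in $\mathbb C^*$, and the cosets of $C$ are called {\it layers}.
Rewrite $D=B/A$ with $A,B\in\Z[\Delta]$ coprime over $\Q$.
For real functions $x,y$ on $\Delta$ with $Bx+Ay=0$, real $t$, and any $N$ consecutive layers, we claim that
\begin{equation}\label{block}
\sum_i\bigl(\up{x_i+t}+\up{y_i-t}\bigr)\ge\tfrac12N|C|-O(1),
\end{equation}
where the sum runs over those layers and the constant depends only on the original relation.
Indeed, regular elements act surjectively on $\R^\Delta$, so $(x,y)$ is the image of some $z$ under the original pair $(A,-B)$.
Repeat a window of $N+O(1)$ layers of $z$ periodically, pull it back to $C\times\Z^r$, and copy it to the boxes of a Rokhlin cover.
Then \eqref{digit} gives \eqref{block}.

Property \eqref{block} is preserved by inverting $D$, by dividing out a subgroup of $C$, and by restricting to an infinite subgroup over which $D$ is defined.
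It forces $\bar D(1)=1$, since otherwise $x+t$ and $y-t$ could both be small positive constants.

Let $Y_D=\{Bz:z\in\T^\Delta,\ Az=0\}$.
If $D$ has a pole, the coordinates of $Y_D$ are uniform under Haar measure.
The last paragraph of the proof of Lemma \ref{local}, with \eqref{block} in place of \eqref{digit}, then gives \eqref{gain} for $y\in Y_D$ whenever $\xi$ and $w=D\xi$ have finite support.

The next lemma resembles the terminal lemma of \cite{MS}.

\begin{lemma}\label{pairing}
If $D$ has a pole, then $(1+\gamma)D\in\Z[\Delta]$ for some $\gamma\in\Delta$.
\end{lemma}
\begin{proof}
Applying \eqref{block} to $(0,\pm ky)$ shows that $\sum_i\saw{ky_i}$, taken over $N$ layers, is $O(1)$ for almost all $y\in Y_D$ and all $k\ge1$.
As in \cite{Davenport}, comparing Fourier coefficients gives
\[
\Bigl\|\sin2\pi t+\pi\sum_{k\le L}\frac{\mu(k)}k\saw{kt}\Bigr\|_2=O(L^{-1/3}),
\]
where $\mu$ is the M\"obius function.
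With $L=N^3$ we get $\|\sum_i\sin2\pi y_i\|_2=O(\log N)$.
If no two coordinates were opposite on $Y_D$, the square of this norm would be at least $N/2$.
So some $1+\gamma$ annihilates $Y_D$, and duality gives $(1+\gamma)B\in A\,\Z[\Delta]$.
\end{proof}

\begin{lemma}\label{line}
Suppose $D$ has a pole and $(1+\gamma)D\in\Z[\Delta]$ with $\gamma$ of infinite order.
Then $D$ or $1/D$ satisfies \textup{(ii)}, \textup{(iii)}, or \textup{(iv)}.
\end{lemma}
\begin{proof}
We may assume that no translate of $D$ is defined over a proper subgroup of $\Delta$.
Let $U$ be the group of $\eta\in\Delta$ congruent to a sign $\nu(\eta)$ modulo $A\,\Q[\Delta]$.
For finite $I\subset U$, put $\nu(I)=\sum_{i\in I}\nu(i)$.
Expand $D$ as a Laurent series in $\sigma$; its coefficients are integers.
For $\xi\ge0$ of finite support, define the function $c_\xi(i)=\nu(i)(\xi D)_i$ on $U$.
It vanishes far to the left and is constant far to the right.
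We write $c_r$ when $\xi$ is a single element $r\in\Delta$.

Call $\xi$ {\it closed} if $\xi D$ has finite support.
Every $\xi(1+\eta)$ with $\nu(\eta)=-1$ is closed.
On the real solutions of $Ay=0$, which are periodic, the coordinates outside $U$ are not proportional to $y_1$.
So we may apply \eqref{gain} to $\varepsilon\xi$, with $y_i=\nu(i)\varepsilon s$ on $U$ and the other coordinates bounded away from $\Z$.
As $\varepsilon\to0$ we obtain, for closed $\xi$ and almost all $s$,
\[
g_\xi(s):=\sum_{i\in U}\nu(i)\bigl(1_{c_\xi(i)>s}-1_{s<0}\bigr)\ge0,\qquad \int g_\xi=\sum_{i\in U}(\xi D)_i.
\]

Call a finite nonempty $I\subset U$ a {\it ballot set} if $\nu(\{i\in I:c_\xi(i)>s\})\ge0$ for all $\xi\ge0$ and all $s$.
If $\xi$ is closed and $c_\xi$ has a positive maximum, the set where that maximum is attained is a ballot set.
To see this, add to $\xi$ a small multiple of $\xi'(1+\eta)$ with $\eta$ far to the right.

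We use the following observation.
Suppose that a ballot set $I$ contains a $k$ with $\nu(k)=-1$, and that every $c_r$, with at most one exception, takes at most two values on $I$.
Let $\xi$ be the sum of those $r$ for which $c_r$ takes two values on $I$ with the larger at $k$, plus a small multiple of the exception.
The set $\{i\in I:c_\xi(i)\ge c_\xi(k)\}$ contains some $i$ with $\nu(i)=1$, and $c_r(i)\ge c_r(k)$ for all $r$.
This says that $(1+\eta)D\ge0$ for $\eta=i/k$.
It is an integral element with sum $2$, so $(1+\eta)D=\beta+\beta'$.
If $\eta$ has infinite order, we have (ii).
Otherwise $\beta+\beta'$ vanishes wherever $1+\eta$ does, so $\beta'/\beta\in\langle\eta\rangle$.
Then $D$ is a group element modulo $\langle\eta\rangle$ but keeps its poles modulo $\langle\eta^2\rangle$, which is (iv).

Suppose first that some ballot set has $\nu(I)=0$, and take a minimal one.
Put
\[
s_r=\sum_{i\in I}\nu(i)c_r(i)=\int\nu(\{i\in I:c_r(i)>s\})\,ds.
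\]
If the integrand vanishes on both sides of a value of $c_r$, that level set is again a ballot set with $\nu=0$, so it is all of $I$.
Hence a $c_r$ that is nonconstant on $I$ has $s_r\ge1$, and it takes only two values if $s_r=1$.
Since $D$ is a unit, the $c_r$ span $\R^I$, so at least $|I|-1$ of them are nonconstant.
But $\sum_rs_r=|I|\bar D(1)=|I|$.
So at most one $s_r$ exceeds $1$, and the observation applies.

Now suppose every ballot set has $\nu(I)\ge1$.
Let $c_r\ne0$ have limit $c$ on the right, and take $\xi=r(1+\eta)$ with $\nu(\eta)=-1$ and $\eta$ far to the right.
Then $c_\xi(i)=c_r(i)-c_r(i/\eta)$.
Both the range of $c_\xi$ and the function $g_\xi$ are symmetric under $s\mapsto c-s$, and $g_\xi\ge1$ on the top unit interval of the range.
So $\int g_\xi\ge1$, and $\int g_\xi\ge2$ if $c_r$ takes more than two values.
These integrals sum to $2$ as $r$ runs through $\Delta/U$.
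If every $c_r$ takes at most two values, choose $r$ with $c>0$, as we may since $D$ has a pole, and apply the observation to the set where $c_\xi$ is maximal.
Otherwise $D$ is supported on one coset of $U$, so $U=\Delta$.

We are left with the case where the only pole of $D$ is a simple pole at a sign character $\nu$ of $\Delta$.
Suppose $\bar D$ has a zero other than $\pm1$.
Then Lemma \ref{pairing} for $1/D$ yields an element of infinite order, and the argument above applies to $1/D$ without ending in this last case.
So assume that $\bar D$ has no such zero.

If $\nu(\eta)=-1$ for some $\eta\in C$, then each layer of $(1+\eta)D\in\Z[\Delta]$ has even sum.
So $\bar D$ is an integral Laurent polynomial, and it is odd at $\pm1$.
Hence it is a power of $\sigma$, and we have (iv) modulo $C\cap\ker\nu$.

If $\nu$ is trivial on $C$, then $\bar D=2\sigma^k/(1+\sigma)$.
Far to the right, $D$ is constant and integral on each layer, so $|C|\le2$.
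If $|C|=1$, we have (ii).
If $C=\{1,\tau\}$, then no $(1+\eta)/D$ with $\eta\ne1$ is integral.
For $\eta\notin C$ this fails modulo $\tau$, and $(1+\tau)/D=\frac12(1+\tau)(1+\sigma)\sigma^{-k}$.
By Lemma \ref{pairing}, $D$ has no zeros.
Its component at $\tau=-1$ is therefore a monomial with integer coefficient, and we have (iii).
\end{proof}

\begin{lemma}\label{rest}
If Lemma \ref{line} applies to neither $D$ nor $1/D$, then \textup{(i)} or \textup{(iv)} holds.
\end{lemma}
\begin{proof}
Suppose (i) fails, and divide out a maximal subgroup of $C$ for which it still fails.
If $D$ has a pole, some $(1+\gamma)D$ with $\gamma\in C$ is integral, and likewise for $1/D$.
In particular $C\ne1$.
Let $\pi\in\Q[C]$ be the idempotent of the faithful characters.
After a translation, $E=(1-\pi)D$ lies in $\Q[C]$, while $\pi D$ depends on $\sigma$.
Let $E'$ be the inverse of $E$ in $(1-\pi)\Q[C]$.
Two coordinates on $\pi\R[C]$ are proportional only if they differ by an involution $\tau$, and then they are opposite.

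If $D$ has a pole, then $\gamma=\tau$, and $w=(1+\tau)D\in\Z[C]$.
The real solutions of $Ay=0$ restrict onto $\pi\R[C]$ on the layer $C$.
So we can make one pair $y_i=-y_{\tau i}$ small and keep the others away from $\Z$.
As in Lemma \ref{sign}, \eqref{gain} gives $w\ge0$.
Thus $D$ is a group element modulo $\tau$, which is (iv).
The same holds if $D$ has a zero.

Otherwise $D=E+c\sigma^k$ with $c\in\pi\Q[C]$ and $k\ne0$, and we may rename $\sigma^k$ as $\sigma$.
The equations between layers are $y_j=-Ex_j-cx_{j-1}$.
For $w\in\pi\R[C]$, take $(x_j,y_j)=(w,0)$ for odd $j$ and $(0,-cw)$ for even $j$.
Adding small constants $\pm(t,-t)$ layer by layer makes the zero coordinates slightly positive.
For random $w$ the other coordinates have mean $\frac12$, so \eqref{block} is tight on average.
As the pattern is periodic, it is tight for almost all $w$.

If $|C|$ is even, add $t(1+\tau)(-E',1)$ to the odd layers.
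A negative coefficient of $(1+\tau)E'$ at $i$ would violate \eqref{block} when $|w_i|\ll t\ll1$.
So $1/D\ge0$ modulo $\tau$, and symmetrically $D\ge0$ modulo $\tau$.
This gives (iv).

If $|C|$ is odd, then $\sum_i(\saw{w_i}+\saw{-(cw)_i})=0$ for almost all $w$.
Following the jumps outward along a generic ray shows that these linear forms cancel in opposite pairs.
Hence $c=g\pi$ for some $g\in C$.
For every $j\equiv0\pmod4$, add $1\in\Z[C]$ to $x_j$ and $gE'$ to $x_{j+1}$.
This adds $-E$ to $y_j$ and $-g$ to $y_{j+1}$.
The zero coordinates remain zero modulo $1$, so \eqref{block} is still tight on average, even with independent choices of $w$ on the layers $1$ and $3$ modulo $4$.
The jumps must again cancel, which forces $E,E'\in\Z[C]$.
But $EE'=1-\pi$ is not integral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{types}]
By Lemmata \ref{line} and \ref{rest}, only the last assertion remains.
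We return to $\Gamma$, and suppose that $D\in\Q[C]$ but $\ida\cap\Z=0$.
Solving $Az'=z$ on the boxes of a Rokhlin cover shows that $(1,D)$ is a move.
If $l+l'\gamma\in\ida$ with $\gamma\in C$, then $|l|=|l'|$, since otherwise it is invertible in $\Q[C]$.
So within $C$ we may use classes as in Section \ref{existence}, and the proof of Lemma \ref{sign} shows that $\nu$ is trivial on $\Gamma_0\cap C$.
Take $y$ just below $0$ on a class.
A small multiple of $(1,D)$ gives $D\ge0$, and $(1,D)$ itself gives $-\sum\{D_i\}\ge0$ over that class.
Thus $D$ is a group element, and $d$ is degenerate by Lemma \ref{order}.
Then $1\in\ida$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

If the theorem fails, there is a sequence of asymmetric three-valued sums with $p\to\infty$.
By Lemma \ref{strict}, Propositions \ref{regular} and \ref{types} apply to it.
Replacing $d$ by $1/d$ or by $\beta d$ changes neither the values nor $V_1$.
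By Lemma \ref{large}, $a>|b|$ and $V_1>\sqrt{pq}$.
The next two lemmata therefore complete the proof.

\begin{lemma}\label{count}
In cases \textup{(ii)} and \textup{(iii)}, $V_1\le\sqrt q+q^{1/3+o(1)}$.
\end{lemma}
\begin{proof}
We count the $x\ne0,1$ for which $z=x^d$ satisfies $(1-x)^d=1-z$.
Use the conjugates $x_i,z_i$ ($i\in G$) as coordinates on $F^2$, regarded as affine $2n$-space over $\F_p$.
By B\'ezout's inequality, a locus defined by equations of bounded degree has at most $e^{O(n)}p^s$ rational points on its components of dimension at most $s$.
Here $e^{O(n)}=q^{o(1)}$.

In case (ii), normalize so that $(1+\gamma)D=1+\alpha$.
We can arrange that a homomorphism $\deg\colon\langle\alpha,\gamma\rangle\to\Z$ has $\deg\gamma>0$, and $\deg\alpha>0$ if $\alpha$ has infinite order.
By Lemma \ref{order},
\[
zz^\gamma=c\,xx^\alpha,\qquad(1-z)(1-z^\gamma)=c'(1-x)(1-x^\alpha),
\]
where $(c,c')$ takes only $q^{o(1)}$ values.
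Fix one.
These equations are linear in $z^\gamma$ and $x^\alpha$.
If their determinant $cx(1-z)-c'z(1-x)$ vanishes, they give $z=cx$ and $(cx)^\gamma=x^\alpha$.
The order of $\alpha/\gamma$ is at least $3$, since otherwise $d$ is degenerate by Lemma \ref{order} and Proposition \ref{akl}.
So there are at most $q^{1/3}$ such solutions.

At the other solutions, all conjugates of the determinant are nonzero, and $(x_i,z_i)$ determines $x_{\alpha i}$ and $z_{\gamma i}$.
If $\deg\alpha>0$, induction on the degree determines all coordinates in a box from those near its boundary.
A Rokhlin cover then shows that the dimension is $o(n)$.
If $\alpha\ne1$ has finite order, that order is at least $3$ because $1+\alpha$ is regular.
We need in addition one $x_i$ from each coset of $\langle\alpha\rangle$, so the dimension is at most $n/3+o(n)$.
If $\alpha=1$, then $z_i$ leaves at most two choices for $x_i$, and the dimension is $o(n)$.

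In case (iii), normalize so that $\beta'=1$.
At most $\sqrt q$ solutions lie in the fixed field of $\tau$, and we discard them.
Up to $q^{o(1)}$ choices of constant factors, we have
\[
z^{1-\tau}=x^{l(1-\tau)},\qquad z^{(1+\tau)(1+\gamma)}=x^{2\beta(1+\tau)},
\]
and the same equations for $1-x$ and $1-z$.
Two distinct elements $s,t\notin\{0,1\}$ are determined by $s/t$ and $(1-s)/(1-t)$.
So by the first equations, the pairs $(x_i,x_{\tau i})$ and $(z_i,z_{\tau i})$ are algebraic over each other.
Also $\{s,t\}$ is determined by $st$ and $(1-s)(1-t)$.
Choose $\deg\colon\langle\beta,\gamma,\tau\rangle\to\Z$ with $\deg\gamma>0$.
If $\deg\beta<\deg\gamma$, the second equations determine the pair at $\gamma i$ finitely from pairs of lower degree.
Otherwise they determine the pair at $i$ finitely from pairs of higher degree.
The dimension is again $o(n)$.
\end{proof}

\begin{lemma}\label{toric}
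In case \textup{(i)}, a three-valued $\Wfd$ is symmetric.
\end{lemma}
\begin{proof}
Normalize so that $\supp D$ contains $1$ and generates $C$.
Let $m=|C|$, and let $\F_Q$ be the fixed field of $C$, so $q=Q^m$.
There is a fixed relation $(l,lD)$ with $l$ a nonzero integer.
By Lemma \ref{order}, $m>1$ and $d\equiv1\pmod{Q-1}$.

Let $X$ be the set of points $(x:x^d)$ in the projective space of $F^2$ over $\F_Q$.
For a nonzero linear form $y$ on $F^2$, put
\[
W(y)=1-|X|+Q\,|X\cap\ker y|.
\]
This is the Weil sum of the binomial corresponding to $y$.
It takes the values $a$ and $b$ exactly $(q-1)N_a$ and $(q-1)N_b$ times, and it is zero elsewhere.

Let $T$ be the $(m-1)$-dimensional torus parameterized by $(t^l:t^{lD})$.
Geometrically, it is the reduction of a fixed torus of characteristic zero.
The group $X\cap T(\F_Q)$ has bounded index in $X$, and bounded index $k$ in $T(\F_Q)$.
So $k1_X$ is a sum of boundedly many distinct characters $\chi$ on cosets $cT$.
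On $cT$ the norms of the two components are proportional, so its closure has no further rational points.
Each term is therefore, up to a common sign, the trace function of the intermediate extension of a tame sheaf of rank one on $cT$.

{\it General hyperplanes.}
Sums over hyperplane sections are traces of Radon transforms.
By Brylinski's inversion theorem and the decomposition theorem \cite{Brylinski}, \cite[Chapter IV]{KW}, each of our transforms is the sum of a geometrically constant complex and a pure, nonconstant, geometrically irreducible perverse sheaf.
These perverse sheaves are pairwise nonisomorphic geometrically, and their complexity is bounded independently of $p$ \cite{SFFK}.
By Deligne's theorem \cite{Deligne}, $W$ is a constant plus $O(Q^{m/2})$ outside a hypersurface of bounded degree.
The constant is also $O(Q^{m/2})$, by the second moment.
Since nonzero values have magnitude at least $\sqrt{pq}$, we conclude that $W$ vanishes outside that hypersurface.
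By the quasi-orthogonality of trace functions \cite{SFFK}, none of the irreducible summands has full support.
Thus all the transforms are geometrically constant on a dense open set.

{\it Tangent hyperplanes.}
We show that a general hyperplane tangent to $T$ has a nondegenerate Hessian, by a version of the flag criterion of \cite{CC}.
In logarithmic coordinates $u\in\Q^C$, taken modulo constants, the Hessians at the identity are the linear combinations of
\[
H_i(u)=\Bigl(\sum_rD_{i/r}u_r\Bigr)^2-\sum_rD_{i/r}u_r^2,\qquad i\in C.
\]
Let $S_i$ be the set of $r$ with $D_{i/r}\ne0$.
The radical of $H_1$ consists, modulo constants, of the vectors supported on $J=C\smallsetminus S_1$.
For any $J$, the restriction of $H_i$ to vectors supported on $J$ is nondegenerate in the variables of $J\cap S_i$ unless $\sum_{r\in J}D_{i/r}=1$.
These sums total $|J|$ over all $i$.
If they equal $1$ whenever $S_i$ meets $J$, then only $|J|$ of the $S_i$ meet $J$.
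This makes $J$ invariant under $\supp D$, and so $J=\emptyset$ or $C$.
We can therefore shrink $J$ repeatedly until it is empty.
Combining the chosen $H_i$ with rapidly decreasing weights gives a nondegenerate form.

For large $p$, the dual variety of $cT$ is thus a hypersurface.
By biduality, its general point $y$ is tangent to $cT$ at a single point $t$, and is transverse to the boundary orbits and to the closures of the other cosets.
Restrict the transforms to a general line through $y$.
The trace at $y$ differs from the generic constant only by the trace on the vanishing cycle of an ordinary quadratic singularity in $m-1$ variables \cite[Expos\'e XV]{SGA}.
For even $m$, inertia would act on this cycle by $-1$, which is impossible because the generic cohomology is unramified.
So $m$ is odd, and the difference is $\pm\chi(t)Q^{(m-1)/2}$, with a sign independent of $\chi$.
Summing over $\chi$ gives
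\[
|W(y)|=Q^{(m+1)/2}\quad\text{when $t\in X$}.
\]

{\it Conclusion.}
There are $(1+o(1))Q^{m-1}$ points $t\in X$, and $(1+o(1))Q^m$ such forms $y$ for each.
These $(1+o(1))Q^{2m-1}$ forms account for all but $o(1)$ of the second moment $(q-1)q^2$.
Suppose $a>|b|$.
By \eqref{freq}, the share of $b$ in that moment is
\[
\frac{|b|(q-a)}{q(a-b)}<\frac12.
\]
Hence $a=Q^{(m+1)/2}=o(q)$ and the share of $b$ tends to $0$, so $|b|/a\to0$.
Then \eqref{freq} gives $N_b/N_a\to\infty$.
But $W$ takes the value $a$ at least $(1+o(1))Q^{2m-1}$ times, and it is supported on a hypersurface with $O(Q^{2m-1})$ points.
This is a contradiction.
\end{proof}

\end{document}
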